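\documentclass[11pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Characters vanishing at a permutation]{Asymptotics for the number of
characters of $S_n$ vanishing at a permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known counts of zeros in the character table of $S_n$ rest on the
Murnaghan-Nakayama rule and on conjugation of partitions. Here we count all
zeros in the column of a fixed permutation $\sigma\neq1$. Their number is
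$p(n)^{\theta(\sigma)+o(1)}$, where $\theta(\sigma)$ is given by a variational
problem. The exponent always exceeds $0.919$, and it equals $1$ exactly when
$\sigma$ has even order. For cycles of even length we prove an asymptotic formula.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}
The irreducible characters $\chi^\lambda$ of the symmetric group $S_n$ are
indexed by the $p(n)$ partitions $\lambda$ of $n$. There are several exact
formulas for their values, but none of them makes it easy to say how often a
value is zero.

Miller \cite{Mi} proved that a random irreducible character vanishes at a random
permutation with probability tending to $1$, and he raised the problem of
counting the zeros of the character table. Simulations of Miller and Scheinerman
\cite{MS} suggest that most of these zeros occur because $\lambda$ lacks a hook
of a required length. Peluse and Soundararajan \cite{PS} have counted the zeros
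of this kind. Much less is known about zeros that come from cancellation.

Our subject is the counting problem for a single column. Fix a permutation
$\sigma\neq1$ of finitely many letters, regard it as an element of $S_n$ for all
large $n$, and set
\[ Z_n(\sigma):=\#\left\{\lambda\vdash n:\ \chi^\lambda(\sigma)=0\right\}. \]
There are two classical sources of such zeros. If $\sigma$ has a cycle of length
$k$, then $\chi^\lambda(\sigma)=0$ for every $k$-core $\lambda$. By a theorem of
Granville and Ono \cite{GO}, every $n$ has a $k$-core when $k\geq4$, but the
number of $k$-cores grows only polynomially in $n$. If $\sigma$ is an odd
permutation, then the self-conjugate partitions give $p(n)^{1/2+o(1)}$ zeros.
For a transposition, $Z_n(\sigma)$ counts the partitions with content sum zero.
These index the eigenvalue zero of the transposition graph, which was studied by
Konstantinova and Kravchuk \cite{KK}. To our knowledge, the rate of growth of
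$Z_n(\sigma)$ has not been determined for any $\sigma\neq1$.

We determine it for every $\sigma$. It turns out that in a fixed column the
classical sources account for an exponentially small part of the zeros.

Let us describe the method. By a theorem of Kerov and Olshanski \cite{KO}, the
condition $\chi^\lambda(\sigma)=0$ is a polynomial equation in finitely many
moments of the contents of $\lambda$. We put all of these moments into one
generating function, which is an infinite product, and we count the partitions
with prescribed moments by the Circle Method. The closest earlier work for this
step is that of McKinley, Michelen, and Perkins \cite{MMP}. They count partitions
with prescribed power sums of the parts, using entropy maximization and a local
limit theorem.

The main difficulty is then to solve the polynomial equation in integers near a
given real point. It is linear in the highest moment. However, if $\sigma$ has
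several cycles, then rounding the lower moments can push the highest one far
outside the range that we can count in. We therefore round one moment at a time,
along a chain chosen so that each moment can absorb the error made in the
preceding one. The last step leaves a congruence, which we solve with cores and
the trivial character.

The statements require a few definitions. A \emph{profile} is a measurable
function $f:\R\to[0,1]$. We write $\wt f:=f-\one_{(-\infty,0]}$ and define the
moments and the entropy of $f$ by
\[ m_j(f):=\int_\R t^j\wt f(t)\,dt,\qquad S(f):=\int_\R h(f(t))\,dt, \]
where $h(u):=-u\log u-(1-u)\log(1-u)$. Moments are only used when they converge
absolutely. We call $f$ \emph{normalized} if $m_0(f)=0$ and $m_1(f)=1$. The free
cumulants are the polynomials
\begin{equation}\label{eqn_R}
R_{k+1}:=-\frac1k\,[u^{k+1}]\exp\Big(-k\sum_{j\geq1}m_ju^{j+1}\Big)
\end{equation}
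in the moments. Thus $R_2=m_1$, $R_3=m_2$, $R_4=m_3-\frac32m_1^2$, and
$R_5=m_4-4m_1m_2$. Let $c:=\pi/\sqrt6$, so that $\log p(n)\sim2c\sqrt n$. For
$k\geq2$ we set
\[ \theta_k:=\frac1{2c}\sup\left\{S(f):\ f\text{ normalized},\ R_{k+1}(f)=0\right\}. \]

\begin{theoremA}
Let $\sigma\neq1$ be a permutation whose nontrivial cycles have lengths
$k_1,\ldots,k_r$. Then, as $n\to\infty$,
\[ Z_n(\sigma)=p(n)^{\theta(\sigma)+o(1)},\qquad\text{where}\quad
\theta(\sigma):=\max_{1\leq i\leq r}\theta_{k_i}. \]
If $k$ is even, then $\theta_k=1$. If $k\geq3$ is odd, then
\[ 0.919\ldots=\frac{2\sqrt6}{\pi^2}\int_0^\pi\frac{\sin x}{x}\,dx\leq\theta_k<1. \]
\end{theoremA}

In particular, every $\sigma\neq1$ is a zero of more than $p(n)^{0.919}$
irreducible characters once $n$ is large. This includes permutations such as
$(12)(34)$, for which the two classical sources give nothing for most $n$. We
stress that $\sigma$ is fixed. The theorem does not address typical columns,
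whose permutations move almost all letters.

For permutations of even order, Theorem A does not tell us whether the zeros have
density zero. Our second theorem gives a power saving for every $\sigma$, which
is sharp for cycles of even length. Let
\[ \Omega(t):=\frac1{1+e^{ct}},\qquad
L_k(t):=\sum_{j=1}^k\frac{\partial R_{k+1}}{\partial m_j}(\Omega)\,t^j, \]
and let $T$ be a random variable with the logistic density $c\,\Omega(1-\Omega)$.
We write $\delta_k(n)$ for the density defined at the end of Section
\ref{sec_dioph}. It is positive, rational, and periodic in $n$.

\begin{theoremB}
Let $\sigma$ be as in Theorem A and let $d:=\sum_i(k_i-1)$. Then
\[ Z_n(\sigma)\ll_\sigma p(n)\,n^{-\frac d2-\frac34}. \]
If $\sigma$ is a cycle of even length $k$, then, as $n\to\infty$,
\[ Z_n(\sigma)\sim\frac{k!\,\delta_k(n)}{\sqrt{2\sqrt6\,\mathrm{Var}\,L_k(T)}}\;
p(n)\,n^{-\frac k2-\frac14}. \]
\end{theoremB}

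For example, we have $L_2(t)=t^2$, $\mathrm{Var}\,T^2=\frac{64}5$, and
$\delta_2(n)=1$. Hence the number of partitions of $n$ with content sum zero is
asymptotic to
\[ \Big(\frac5{32\sqrt6}\Big)^{\frac12}\,p(n)\,n^{-\frac54}. \]
For $4$-cycles we have $\delta_4(n)=1$ if $n\equiv2\pmod3$ and
$\delta_4(n)=\frac13$ otherwise. So the zeros are three times as frequent in one
residue class as in the other two.

\section{Preliminaries and Notation}
This section fixes our coordinates on partitions and recalls the facts on
normalized characters that we need. It also treats the variational problem that
defines $\theta_k$.

\subsection{Notation}
We always write $N:=\sqrt n$. The permutation $\sigma$ is as in Theorem A, and
implied constants may depend on it. For $A\subseteq[r]:=\{1,\ldots,r\}$ we set
\[ s_A:=\sum_{i\in A}k_i,\qquad d_A:=s_A-|A|, \]
and we put $s:=s_{[r]}$, $d:=d_{[r]}$, and $K:=d+1$. The falling factorial is
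$x^{\downarrow j}:=x(x-1)\cdots(x-j+1)$.

A \emph{Maya set} is a set $X\subseteq\Z$ for which
$\varepsilon_X:=\one_X-\one_{\Z_{\leq0}}$ has finite support. For $j\geq0$ we define
\[ b_j(X):=\sum_{x\in\Z}\varepsilon_X(x)\binom xj,\qquad
M_j(X):=\sum_{x\in\Z}\varepsilon_X(x)\int_{x-1}^xu^j\,du. \]
The $b_j$ are integers, and $M_j-j!\,b_j$ is a fixed rational linear combination
of $b_0,\ldots,b_{j-1}$. In particular, $M_0=b_0$ and $M_1=b_1-\frac12b_0$. The
profile $f_X(t):=\one_X(\lceil Nt\rceil)$ satisfies
\[ M_j(X)=N^{j+1}m_j(f_X). \]

We identify a partition $\lambda$ with the Maya set $\{\lambda_i-i+1:i\geq1\}$.
In this way the partitions are exactly the Maya sets with $b_0=0$. Adding a box
of content $x$ replaces the element $x$ by $x+1$. Therefore $b_j(\lambda)$ is the
sum of $\binom x{j-1}$ over the contents $x$ of $\lambda$, for $j\geq1$. In
particular $b_1(\lambda)=|\lambda|$, and $f_\lambda$ is normalized if
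$\lambda\vdash n$.

\subsection{Normalized characters}
For $\lambda\vdash n$ we set
\[ \Ch_\sigma(\lambda):=n^{\downarrow s}\,\frac{\chi^\lambda(\sigma)}{\chi^\lambda(1)} \]
if $n\geq s$, and $\Ch_\sigma(\lambda):=0$ otherwise. By \cite{KO} (see also
\cite{IO}), $\Ch_\sigma$ is a polynomial with rational coefficients in the
algebraically independent functions $b_1,b_2,\ldots$, or equivalently in
$M_1,M_2,\ldots$. We give $b_j$, $M_j$, and $m_j$ the \emph{weight} $j+1$. The
\emph{top part} of a polynomial is its homogeneous part of highest weight with
respect to the $M_j$.

We write $\Ch_k$ for the normalized character of a $k$-cycle. For
$A\subseteq[r]$ we write $\Ch_A$ for that of a permutation with nontrivial cycle
lengths $(k_i)_{i\in A}$, with $\Ch_\emptyset:=1$. The cumulants $\kappa_A$, for
$A\neq\emptyset$, are defined by
\begin{equation}\label{eqn_cumulants}
\Ch_A=\sum_{\Pi}\prod_{B\in\Pi}\kappa_B,
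\end{equation}
where $\Pi$ runs over the set partitions of $A$.

\begin{lem}[\cite{Bi,IO} for a), \cite{Sn} for b) and c)]\label{lem_known}
The following hold, with $R_j$ evaluated at $(M_1,M_2,\ldots)$.
\begin{enumerate}[a)]
\item The polynomial $\Ch_k$ has weight $k+1$ and top part $R_{k+1}$.
\item The polynomial $\kappa_A$ has weight at most $s_A+2-|A|=d_A+2$.
\item If $i\neq j$ and $k_i=k_j=k$, then $\kappa_{\{i,j\}}$ has weight $2k$ and
top part $-V_k$, where
\[ V_k:=\sum_{l=1}^k\frac{k^2}l
\sum_{\substack{\alpha_1+\cdots+\alpha_l=k\\ \beta_1+\cdots+\beta_l=k}}
R_{\alpha_1+\beta_1}\cdots R_{\alpha_l+\beta_l}
=k^2R_{2k}+\cdots+kR_2^k, \]
and the inner sum runs over positive integers.
\end{enumerate}
\end{lem}

Part b) can also be read off from Stanley's character formula in the form given
in \cite{FS}. There $\kappa_A$ is the contribution of the transitive
factorizations, and the bound is the Riemann-Hurwitz inequality.

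\subsection{The variational problem}
We write $\mu_j(f):=\int|t^j\wt f(t)|\,dt$. Note that $\mu_j=m_j$ for odd $j$.
We will use the inequality
\begin{equation}\label{eqn_gibbs}
h(u)\leq au+\log\left(1+e^{-a}\right)\qquad(0\leq u\leq1,\ a\in\R),
\end{equation}
which is an equality only for $u=1/(1+e^a)$. The profile $\Omega$ describes
Vershik's limit shape of a random partition \cite{Ve}.

\begin{lem}\label{lem_omega}
The profile $\Omega$ is normalized and has the following properties.
\begin{enumerate}[a)]
\item Every normalized profile $f$ satisfies $S(f)\leq2c$, with equality exactly
when $f=\Omega$ almost everywhere.
\item We have $R_{k+1}(\Omega)=0$ for even $k$ and $R_{k+1}(\Omega)>0$ for odd $k$.
\end{enumerate}
\end{lem}
\begin{proof}
The even moments of $\Omega$ vanish, and $m_{2j-1}(\Omega)=c^{-2j}a_j$ with
\[ a_j:=2(2j-1)!\sum_{i\geq1}(-1)^{i-1}i^{-2j}. \]
In particular $m_1(\Omega)=1$. For a), apply \eqref{eqn_gibbs} with
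$u=|\wt f(t)|$ and $a=c|t|$, and use that $\int\log(1+e^{-c|t|})\,dt=c$.

If $k$ is even, then each monomial of $R_{k+1}$ contains a moment of even index,
so $R_{k+1}(\Omega)=0$. If $k=2l-1$, then \eqref{eqn_R} gives
\[ c^{2l}R_{2l}(\Omega)=\sum_{i=1}^l\frac{(-k)^{i-1}}{i!}
\sum_{j_1+\cdots+j_i=l}a_{j_1}\cdots a_{j_i}. \]
The term $i=1$ is $a_l\geq\frac34\cdot2\,k!$. Since $x!\,y!\leq(x+y-1)!$ for
$x,y\geq1$, the term with index $i\geq2$ has absolute value at most
\[ \frac{2^ik^{i-1}}{i!}\binom{l-1}{i-1}(2l-2i+1)!
=\frac{2\,k!}{i!\,(i-1)!}\prod_{j=0}^{i-2}\frac k{k-2j}\leq\frac{2\,k!}{i!}. \]
Here we used $k/(k-2j)\leq j+1$, which holds because $k-2j\geq3$. As
$\sum_{i\geq2}1/i!=e-2<\frac34$, the sum is positive.
\end{proof}

Let $k\geq3$ be odd and let $f$ be normalized. Then $\mu_k(f)\gg1$, because the
interval $|t|\leq\frac12$ contributes at most $\frac14$ to $\mu_1(f)=1$.
H\"older's inequality gives $|m_j|\leq\mu_k^{(j-1)/(k-1)}$ for $1\leq j\leq k$.
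Hence every monomial $\prod m_j$ of weight at most $k+1$, other than $m_k$, satisfies
\begin{equation}\label{eqn_holder}
\prod m_j(f)\ll\mu_k(f)^{\frac{k-2}{k-1}}.
\end{equation}

Every sequence of profiles has a subsequence that converges to a profile in the
weak-$*$ topology of $L^\infty(\R)$. The next lemma controls such limits.

\begin{lem}\label{lem_compact}
Let $k\geq3$ be odd, and let $f_n\to f$ be a weak-$*$ convergent sequence of
profiles with $\mu_k(f_n)=O(1)$.
\begin{enumerate}[a)]
\item We have $\limsup S(f_n)\leq S(f)$.
\item If the $f_n$ are normalized and $R_{k+1}(f_n)\to0$, then
$S(f)\leq2c\theta_k$ and $S(f)<2c$.
\end{enumerate}
\end{lem}
\begin{proof}
On a bounded interval, the entropy is weakly upper semicontinuous because $h$ is
continuous and concave. By \eqref{eqn_gibbs} with $a=|t|$, the range $|t|>U$
contributes $O(U^{1-k})$ to $S(f_n)$, uniformly in $n$. This proves a).

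The bound on $\mu_k$ also gives $m_j(f_n)\to m_j(f)$ for $j<k$. Since
$t^k\wt f_n(t)\geq0$, we have $m_k(f)\leq\liminf m_k(f_n)$. In the situation of
b), the profile $f$ is therefore normalized and satisfies $R_{k+1}(f)\leq0$. By
Lemma \ref{lem_omega} it differs from $\Omega$, so $S(f)<2c$. Moreover $R_{k+1}$
vanishes at some point of the segment from $f$ to $\Omega$. By concavity this
point has entropy at least $S(f)$, whence $S(f)\leq2c\theta_k$.
\end{proof}

\begin{prop}\label{prop_theta}
The numbers $\theta_k$ satisfy the assertions of Theorem A.
\end{prop}
\begin{proof}
For even $k$ this follows from Lemma \ref{lem_omega}. Let $k$ be odd. By
\eqref{eqn_holder}, $\mu_k$ is bounded on the normalized profiles with
$R_{k+1}=0$. Applying Lemma \ref{lem_compact} to a maximizing sequence gives
$\theta_k<1$.

For the lower bound take $f(t)=\frac1\pi\arccos\frac t2$ on $[-2,2]$, with
$\wt f=0$ elsewhere. This is the profile of the Plancherel limit shape. It is
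normalized, and $R_{k+1}(f)=0$ for all $k\geq2$ (see \cite{IO}). Substituting
$t=2\cos x$ and integrating by parts, we obtain
\[ S(f)=-\frac4\pi\int_0^\pi x\sin x\,\log\frac x\pi\,dx
=\frac4\pi\int_0^\pi\frac{\sin x}x\,dx. \qedhere\]
\end{proof}

For the lower bound in Theorem A we need nearly optimal profiles that can be
perturbed freely. We call $f$ \emph{regular} if $\wt f$ is a step function with
compact support and $S(f)>0$. A regular profile is equal to a constant in $(0,1)$
on some interval. For $k\in\{k_1,\ldots,k_r\}$ we set
\[ \mathcal H_k:=\left\{(m_1,\ldots,m_{2s})\in\R^{2s}:\ m_1=1,\ R_{k+1}=0,\ V_k>0\right\}. \]

\begin{lem}\label{lem_regular}
Let $0<S_0<2c\theta_k$. There is a nonempty, relatively open subset of
$\mathcal H_k$ whose points are moment vectors of regular normalized profiles
with entropy greater than $S_0$.
\end{lem}
\begin{proof}
Choose a normalized $f$ with $R_{k+1}(f)=0$ and $S(f)>S_0$. Let
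$\mathcal C\subseteq\R^{k+1}$ be the set of vectors $(m_0,\ldots,m_k)$ of all
regular profiles with entropy greater than $S_0$. This set is convex. By
truncation and approximation with step functions, its closure contains the moment
vector of every profile with $\mu_k<\infty$ and entropy greater than $S_0$.

There is a bounded set of positive measure on which $f$ stays away from $0$ and
$1$. Adding small polynomials of degree at most $k$ to $f$ on this set, we see
that the moment vector of $f$ is an interior point of $\overline{\mathcal C}$. By
convexity it lies in $\mathcal C$. So we may assume that $f$ is regular. Let $I$
be an interval on which $f$ is a constant in $(0,1)$.

Next we arrange that $V_k>0$. For large $U$, add $U^{-k-1/2}$ to $f$ on
$[U,U+1]$. This changes $m_0,\ldots,m_k$ by $O(U^{-1/2})$, and we restore them by
adding a step function of size $O(U^{-1/2})$ on $I$. The entropy remains greater
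than $S_0$, and $m_j\sim U^{j-k-1/2}$ for each $j>k$. A monomial of weight $2k$
contains at most one factor $m_j$ with $j>k$. Hence $V_k\sim k^2U^{k-3/2}$, which
is positive for large $U$.

Finally, adding small step functions on $I$ moves $(m_0,\ldots,m_{2s})$ through a
full neighborhood.
\end{proof}

\section{Relation of Zeros to a Diophantine Equation}\label{sec_dioph}
We now regard $\Ch_\sigma=0$ as an equation in the integers $b_j$. It is linear
in its last variable, and we need the exact coefficient. For $A\neq\emptyset$ let
\[ C_A:=(-1)^{|A|-1}(s_A-1)!\prod_{i\in A}k_i,\qquad C:=C_{[r]}. \]

\begin{prop}\label{prop_linear}
Each of $\kappa_A$ and $\Ch_A$ is the sum of $C_A\,b_{d_A+1}$ and a polynomial in
$b_1,\ldots,b_{d_A}$. In particular, there is a rational polynomial $Q$ with
\[ \Ch_\sigma=C\,b_K+Q(b_1,\ldots,b_{K-1}). \]
\end{prop}
\begin{proof}
By Lemma \ref{lem_known} b), $\kappa_A$ has the stated form with some constant
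coefficient. Since $d_B<d_A$ for $B\subsetneq A$, equation \eqref{eqn_cumulants}
shows that $\Ch_A$ has this form with the same coefficient. It suffices to
compute the coefficient for $A=[r]$.

Let $\lambda=(a+1,1^l)$ be a hook of size $n=a+l+1>s$. Then $\chi^\lambda$ is the
$l$-th exterior power of the standard representation, so that
\[ \chi^\lambda(\sigma)=[u^l]\,(1+u)^{n-s-1}\prod_{i=1}^r\left(1-(-u)^{k_i}\right),
\qquad\chi^\lambda(1)=\binom{n-1}l. \]
Expanding the product, we find
\begin{equation}\label{eqn_hook}
(n-s)\,\Ch_\sigma(\lambda)=n\sum_{B\subseteq[r]}(-1)^{|B|}
(a-n+s_B)^{\downarrow s_B}\,a^{\downarrow(s-s_B)}.
\end{equation}
Since $b_j(\lambda)=\binom{a+1}j-\binom{a+1-n}j$, this is an identity of
polynomials in $a$ and $n$.

The polynomial $\Ch_\sigma$ has no constant term, as it vanishes at the empty
partition. Let $\ell_j$ be the coefficient of the linear monomial $b_j$ in it.
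Comparing the coefficients of $n^1$ in \eqref{eqn_hook} gives
\[ -s\sum_{j=1}^K\ell_j\,\frac{d}{da}\binom{a+1}j
=\sum_{B\subseteq[r]}(-1)^{|B|}(a+s_B)^{\downarrow s}. \]
The right-hand side is $(-1)^r$ times the iterated difference of
$a^{\downarrow s}$ with steps $k_1,\ldots,k_r$. The coefficient of $a^d$ is
therefore $(-1)^rk_1\cdots k_r\,s!/d!$ on the right, and it is $-s\ell_K/d!$ on
the left. Thus $\ell_K=C$.
\end{proof}

We call $(b_1,\ldots,b_{K-1})\in\Z^{K-1}$ \emph{soluble} if $Q/C$ takes an
integer value there. Let $\mathfrak m$ be a common denominator of the
coefficients of $Q/C$. Solubility depends only on the residue class of the vector
modulo $\mathfrak m$.

\begin{lem}\label{lem_local}
For every $n\geq s$ there is a soluble vector with $b_1=n$.
\end{lem}
\begin{proof}
Let $p^e$ be a prime power that divides $\mathfrak m$ exactly. Whether $Q/C$ is
$p$-integral depends only on the vector modulo $p^e$, and we have
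$Q/C=\Ch_\sigma/C-b_K$. By the Chinese Remainder Theorem it suffices to find, for
each such $p^e$, a partition $\lambda$ with $|\lambda|\equiv n\pmod{p^e}$ for
which $\Ch_\sigma(\lambda)/C$ is $p$-integral.

If $p$ divides none of the $k_i$, we take $\lambda=(n)$. Then
$\Ch_\sigma(\lambda)=n^{\downarrow s}$ is divisible by $(s-1)!$, as required.

If $p$ divides some $k_i$, then a $p$-core $\lambda$ has no hook of length $k_i$,
and so $\Ch_\sigma(\lambda)=0$. Moving $x$ beads from one runner of the
$p$-abacus of the empty partition to an adjacent runner produces a $p$-core of
size $px^2+x$. The map $x\mapsto px^2+x$ is a bijection modulo $p^e$, so one of
these cores has the required size.
\end{proof}

If $\sigma$ is a $k$-cycle, then $K=k$ and $C=k!$. In this case we define
$\delta_k(n)$ to be the density of those $(b_2,\ldots,b_{k-1})\in\Z^{k-2}$ for
which $(n,b_2,\ldots,b_{k-1})$ is soluble. It is rational and periodic in $n$,
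and it is positive by Lemma \ref{lem_local}. The values given in the introduction
follow from
\[ \Ch_2=2b_2,\qquad\Ch_4=24b_4+24b_3-8(b_1-2)b_2. \]

\section{Asymptotic Expansions for the Polynomial $\Ch_\sigma$}
Fix $k\in\{k_1,\ldots,k_r\}$. The goal of this section is the following result.

\begin{prop}\label{prop_points}
There is a dense set of points $(m_1,\ldots,m_{2s})\in\mathcal H_k$ with the
following property. For all large $n$ there is a vector $b=b^{(n)}\in\Z^K$ with
$b_1=n$ and $\Ch_\sigma(b)=0$, such that
\begin{equation}\label{eqn_approach}
j!\,b_j\,N^{-j-1}\to m_j\qquad(1\leq j\leq K).
\end{equation}
\end{prop}

For $A\subseteq[r]$, let $\nu_A$ be the number of $i\in A$ with $k_i=k$, and set
\[ e_A:=2|A|-\nu_A,\qquad w_A:=d_A+e_A=s_A+|A|-\nu_A. \]
We abbreviate $\nu:=\nu_{[r]}$ and $w:=w_{[r]}$. Given a point of $\mathcal H_k$
and $y\in\R$, we say that a sequence of real vectors $b=b^{(n)}\in\R^K$ has
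\emph{parameter} $y$ if $b_1=n$, if \eqref{eqn_approach} holds, and if
$N^{-k}\Ch_k(b)\to y$.

\subsection{The main term}
Let $\mathrm{He}_l$ be the monic Hermite polynomial for the weight $e^{-x^2/2}$.
With $V_k$ evaluated at the given point of $\mathcal H_k$, we set
\[ H_l(y):=V_k^{l/2}\,\mathrm{He}_l\big(y/\sqrt{V_k}\big)
=\sum_j\binom l{2j}(2j-1)!!\,(-V_k)^j\,y^{l-2j}. \]
Hermite polynomials arise here in the same way as in Kerov's central limit
theorem \cite{IO}.

\begin{lem}\label{lem_main}
Let $E\subseteq[r]$. Along any sequence with parameter $y$ we have
\[ \Ch_E(b)=N^{w_E}\Big(H_{\nu_E}(y)\prod_{i\in E,\ k_i\neq k}R_{k_i+1}+o(1)\Big). \]
\end{lem}
\begin{proof}
We use \eqref{eqn_cumulants} and Lemma \ref{lem_known}, noting that $w_B$ is
additive in $B$. For $B=\{i\}$, the quantity $N^{-w_B}\kappa_B$ tends to $y$ if
$k_i=k$, and to $R_{k_i+1}$ otherwise. For $|B|\geq2$ we have
$\kappa_B\ll N^{d_B+2}$. This is $o(N^{w_B})$ unless $|B|=\nu_B=2$, and in that
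case $N^{-w_B}\kappa_B\to-V_k$. Summing over the matchings of the indices with
$k_i=k$ gives $H_{\nu_E}(y)$.
\end{proof}

From now on, $y_0$ denotes the largest root of $H_\nu$. It is simple, and by
interlacing we have $H_l(y_0)>0$ for $0\leq l<\nu$.

\subsection{The partial derivatives}
For integers $e\geq1$ we define
\[ J(e):=1+\max\left\{d_A:\ \nu_A\geq1,\ e_A\leq e\right\}. \]
This function is nondecreasing. Let $k=j_1<j_2<\cdots<j_\tau=K$ be its values,
and let $\epsilon_i$ be the least $e$ with $J(e)=j_i$. Adding an element to a
proper subset $A$ of $[r]$ increases $d_A$, and it increases $e_A$ by at most
$2$. Hence $\epsilon_{i+1}\leq\epsilon_i+2$. The exponents
$g_i:=w+1-j_i-\epsilon_i$ therefore satisfy
\begin{equation}\label{eqn_gaps}
0<g_i-g_{i+1}\leq j_{i+1}-j_i+2\leq j_{i+1}.
\end{equation}

\begin{lem}\label{lem_derivative}
Along any sequence with parameter $y_0$ we have
\[ \frac{\partial\Ch_\sigma}{\partial b_{j_i}}(b)=N^{g_i}(\gamma_i+o(1))
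\qquad(1\leq i\leq\tau), \]
where
\[ \gamma_i:=\sum_{\substack{A:\ \nu_A\geq1\\ e_A=\epsilon_i,\ d_A=j_i-1}}
C_A\,H_{\nu-\nu_A}(y_0)\prod_{l\notin A,\ k_l\neq k}R_{k_l+1}. \]
Moreover, $\gamma_1\cdots\gamma_\tau\neq0$ on a dense subset of $\mathcal H_k$.
\end{lem}
\begin{proof}
Differentiating \eqref{eqn_cumulants} gives
\[ \frac{\partial\Ch_\sigma}{\partial b_{j_i}}
=\sum_{A\neq\emptyset}\frac{\partial\kappa_A}{\partial b_{j_i}}\,\Ch_{[r]\setminus A}. \]
Only sets with $d_A+1\geq j_i$ contribute, and for these the first factor is
$O(N^{d_A+1-j_i})$. By Lemma \ref{lem_main}, the term belonging to $A$ is
\[ O\left(N^{w+1-j_i-e_A}\right)=O\left(N^{g_i+\epsilon_i-e_A}\right). \]

Suppose that $\nu_A\geq1$. Then $e_A\geq\epsilon_i$ by the definition of $J$, and
the terms with $e_A>\epsilon_i$ are negligible. If $e_A=\epsilon_i$, then
$d_A+1=j_i$, and the first factor equals $C_A$ by Proposition \ref{prop_linear}.
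These terms give $\gamma_i$.

Suppose that $\nu_A=0$. Let $A'$ be the union of $A$ and one index $l$ with
$k_l=k$. Then $d_{A'}+1>j_i$, so $e_A+1=e_{A'}>\epsilon_i$. Thus again
$e_A\geq\epsilon_i$. The main term of $\Ch_{[r]\setminus A}$ contains the factor
$H_\nu(y_0)=0$, so the term belonging to $A$ is $o(N^{g_i})$. This proves the
expansion.

For the last claim we use $R_2,\ldots,R_{2s+1}$ as coordinates in place of
$m_1,\ldots,m_{2s}$. The formula for $\gamma_i$ defines a continuous function on
the set where $R_{k+1}=0$ and $V_k>0$, without the condition $R_2=1$. This
function is homogeneous of weight $g_i$, and it has the form
\[ \gamma_i=\sum_{l<\nu}V_k^{l/2}\,\Gamma_l \]
with polynomials $\Gamma_l$ that involve neither $R_2$ nor $R_{k+1}$. Two sets
$A$ that contribute the same monomial to $\Gamma_l$ carry the same cycle lengths,
and hence they have the same nonzero coefficient. So the $\Gamma_l$ are not all zero.

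Suppose that $\gamma_i$ vanished on a nonempty open subset of $\mathcal H_k$. By
homogeneity it would vanish on a nonempty open subset of $\{R_{k+1}=0\}$. But
$V_k$ is a polynomial in $R_2$ with leading term $kR_2^k$, so it takes infinitely
many values when only $R_2$ varies. All $\Gamma_l$ would then vanish, which is a
contradiction. Hence the zero set of each $\gamma_i$ is closed and nowhere dense
in $\mathcal H_k$.
\end{proof}

\subsection{Integer solutions}
\begin{proof}[Proof of Proposition \ref{prop_points}]
Take a point of $\mathcal H_k$ at which all $\gamma_i$ are nonzero. The condition
$\gamma_1\neq0$ says that $\prod_{k_l\neq k}R_{k_l+1}\neq0$. For each $n$ we fix
a soluble residue class modulo $\mathfrak m$ with $b_1\equiv n$, by Lemma
\ref{lem_local}. We call a coordinate $b_j$ with $j<K$ \emph{correct} if it is an
integer in the prescribed class.

We first construct a real solution. Set $b_1=n$, and choose the other coordinates
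$b_j$ with $j\neq k$ so that \eqref{eqn_approach} holds for them and so that
those with $j<K$ are correct. For any real $y$ there is a unique real $b_k$ with
$\Ch_k(b)=yN^k$. Since $R_{k+1}=0$ at our point, this $b_k$ also satisfies
\eqref{eqn_approach} as long as $y$ is bounded. By Lemma \ref{lem_main}, for each
small $\eta>0$ and all large $n$, the values of $\Ch_\sigma$ at $y=y_0-\eta$ and
$y=y_0+\eta$ have opposite signs. We obtain the following statement for $i=1$.
\begin{itemize}
\item[$(*_i)$] There is a sequence of real solutions of $\Ch_\sigma(b)=0$ with
parameter $y_0$, in which all $b_j$ with $j<K$ and $j\neq j_i$ are correct.
\end{itemize}

Assume $(*_i)$ for some $i<\tau$. We make $b_{j_i}$ correct by changing it by at
most $\mathfrak m$. The parameter is still $y_0$, and Lemma \ref{lem_derivative}
and the mean value theorem show that now $\Ch_\sigma(b)\ll N^{g_i}$.

Next let $b_{j_{i+1}}$ vary by at most $DN^{g_i-g_{i+1}}$, where $D$ is a
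constant. By \eqref{eqn_gaps} this is $o(N^{j_{i+1}+1})$, and $\Ch_k$ does not
depend on $b_{j_{i+1}}$. So every sequence obtained in this way has parameter
$y_0$. By Lemma \ref{lem_derivative}, the derivative of $\Ch_\sigma$ is
$(\gamma_{i+1}+o(1))N^{g_{i+1}}$ on the whole interval. If $D$ is large enough,
then $\Ch_\sigma$ changes sign on this interval. This proves $(*_{i+1})$.

In $(*_\tau)$ the vector $(b_1,\ldots,b_{K-1})$ is soluble. Hence $b_K=-Q/C$ is an
integer as well.
\end{proof}

\section{The Circle Method}
We next count Maya sets with prescribed $b_0,\ldots,b_K$. As is usual for
partitions \cite{Fr,MMP}, we phrase the count as a local limit theorem.

Let $X$ be a random subset of $\Z$ that contains each $x$ independently with
probability $q_x=q_x(n)$. We assume that there are a profile $f$, a bounded
interval $I$ of positive length, and a constant $\eta>0$ such that
\begin{enumerate}[(i)]
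\item $|q_x-\one_{\Z_{\leq0}}(x)|\ll e^{-|x|/N}$,
\item $q_{\lceil Nt\rceil}\to f(t)$ for almost all $t$,
\item $\eta\leq q_x\leq1-\eta$ for all $x\in NI$.
\end{enumerate}
By (i), $X$ is almost surely a Maya set. For $\alpha\in\R^{K+1}$ let
$\varphi_\alpha(x):=\sum_{j=0}^K\alpha_j\binom xj$. The joint generating function
of $b_0,\ldots,b_K$ is a product of the kind studied by Bloch and Okounkov \cite{BO}:
\[ F(\alpha):=\E\,e^{2\pi i\,\alpha\cdot b(X)}
=\prod_{x>0}\left(1-q_x+q_xe^{2\pi i\varphi_\alpha(x)}\right)
\prod_{x\leq0}\left(q_x+(1-q_x)e^{-2\pi i\varphi_\alpha(x)}\right). \]
For $v\in\Z^{K+1}$ we have
\begin{equation}\label{eqn_cauchy}
\Prob(b(X)=v)=\int_{[-\frac12,\frac12]^{K+1}}F(\alpha)\,e^{-2\pi i\,\alpha\cdot v}\,d\alpha.
\end{equation}

\subsection{Bounding the integrand}
Let $\|\cdot\|$ be the distance to the nearest integer. Since
$|1-q+qe^{2\pi iu}|^2=1-4q(1-q)\sin^2(\pi u)$, condition (iii) gives
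\begin{equation}\label{eqn_Fbound}
|F(\alpha)|\leq e^{-4\eta\,\mathcal E(\alpha)},\qquad
\mathcal E(\alpha):=\sum_{x\in NI\cap\Z}\|\varphi_\alpha(x)\|^2.
\end{equation}

\begin{lem}\label{lem_minor}
For large $N$ and all $\alpha\in[-\frac12,\frac12]^{K+1}$ we have
\[ \mathcal E(\alpha)\gg_I\min\Big(N^{\frac1{3K}},\ \sum_{j=0}^K\alpha_j^2N^{2j+1}\Big). \]
\end{lem}
\begin{proof}
Assume that $\mathcal E(\alpha)\leq N^{1/(3K)}$. Then
$\|\varphi_\alpha(x)\|>2^{-K-2}$ for only $O(N^{1/(3K)})$ integers $x\in NI$. So
there is a run $\mathcal J$ of $\gg N^{1-1/(3K)}$ consecutive integers in $NI$ on
which $\|\varphi_\alpha\|\leq2^{-K-2}$.

For $x\in\mathcal J$, let $\psi(x)$ be the integer nearest to $\varphi_\alpha(x)$.
The differences of order $K+1$ of $\psi$ are integers. They equal those of
$\psi-\varphi_\alpha$, which have absolute value at most $\frac12$, so they
vanish. Thus $\psi$ extends to an integer-valued polynomial of degree at most
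$K$. It follows that
\[ \varphi_\alpha-\psi=\varphi_\beta\qquad\text{with}\quad\beta_j\equiv\alpha_j\pmod1. \]
In particular $|\beta_j|\geq|\alpha_j|$.

We have $|\varphi_\beta|\leq\frac18$ on $\mathcal J$. Interpolation at $K+1$
equally spaced points of $\mathcal J$ shows that on all of $NI$ we have
\[ \varphi_\beta'\ll N^{K-1}|\mathcal J|^{-K}\ll N^{-2/3}. \]
If $|\varphi_\beta|$ exceeded $\frac12$ somewhere on $NI$, it would therefore lie
in $[\frac14,\frac12]$ at $\gg N^{2/3}$ integers of $NI$. This contradicts our
assumption. Hence $\mathcal E(\alpha)=\sum_{x\in NI\cap\Z}\varphi_\beta(x)^2$.

Finally, $N^{-j}\binom{Nt}j\to t^j/j!$ uniformly on $I$, and the Gram matrix of
$1,t,\ldots,t^K$ on $I$ is positive definite. So the last sum is
$\gg N\sum_j\beta_j^2N^{2j}$.
\end{proof}

\subsection{The local limit theorem}
We define $Y=(Y_0,\ldots,Y_K)$ by
\[ Y_j:=N^{-j-\frac12}\left(M_j(X)-\E M_j(X)\right). \]
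The vector $Y$ is an affine function of $b(X)$. Let $\Lambda_N$ be the image of
$\Z^{K+1}$ under this affine map. It is a translate of a lattice of covolume
\[ \Delta_N:=\prod_{j=0}^Kj!\,N^{-j-\frac12}. \]
Let $G$ be the density of the centered Gaussian vector with covariance matrix
$\left(\int t^{i+j}f(1-f)\,dt\right)_{0\leq i,j\leq K}$.

\begin{prop}\label{prop_llt}
Assume (i), (ii), and (iii), and let $K\geq1$. Uniformly for $y\in\Lambda_N$ we have
\[ \Prob(Y=y)=\Delta_N\left(G(y)+o(1)\right). \]
Moreover, $\Prob(Y=y)\ll_D\Delta_N(1+|y|)^{-D}$ for every $D>0$.
\end{prop}
\begin{proof}
Set $W_j:=N^{-j-1/2}(b_j-\E b_j)$. Then $Y$ is the image of $W$ under a triangular
matrix with diagonal entries $j!$ and all other entries $O(1/N)$. By (i), the
joint cumulants of $W$ of order $l\geq2$ are $O(N^{1-l/2})$. By (i) and (ii), the
covariances of $W$ converge to $\frac1{i!\,j!}\int t^{i+j}f(1-f)\,dt$. Hence $W$
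has bounded moments of all orders and converges in distribution to the
corresponding Gaussian vector.

We substitute $\alpha_j=\xi_jN^{-j-1/2}$ in \eqref{eqn_cauchy}. Up to a phase,
the integrand becomes the characteristic function of $W$, which converges
pointwise. By \eqref{eqn_Fbound} and Lemma \ref{lem_minor}, it is bounded by
\[ e^{-\eta'|\xi|^2}+e^{-\eta'N^{1/(3K)}} \]
for some $\eta'>0$. The domain has volume $N^{O(1)}$, so the second summand
contributes $o(1)$. Dominated convergence and Fourier inversion give the first claim.

For the second claim, split $\Z$ at the midpoint of $NI$. This writes $Y=Y'+Y''$
with independent centered summands that have bounded moments. Applying Lemma
\ref{lem_minor} to the two halves of $I$, we see that all point masses of $Y'$
and of $Y''$ are $O(\Delta_N)$. If $Y=y$, then one of the two summands has norm
at least $|y|/2$. We condition on that summand and apply Markov's inequality.
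\end{proof}

\subsection{Partitions with prescribed moments}
\begin{prop}\label{prop_count}
Let $f$ be a regular normalized profile. Suppose that $v=v^{(n)}\in\Z^K$ satisfies
$v_1=n$ and $j!\,v_jN^{-j-1}\to m_j(f)$ for $1\leq j\leq K$. Then at least
$e^{(S(f)+o(1))N}$ partitions $\lambda$ satisfy $b_j(\lambda)=v_j$ for
$1\leq j\leq K$.
\end{prop}
\begin{proof}
Set $v_0:=0$, and let $I$ be an interval on which $f$ is a constant in $(0,1)$. We take
\[ q_x:=f(x/N)+\one_I(x/N)\,P_n(x/N), \]
where $P_n$ is the polynomial of degree at most $K$ for which $\E b_j(X)=v_j$ for
$0\leq j\leq K$. After division of the $j$-th equation by $N^{j+1}$, this is a
linear system for the coefficients of $P_n$. Its matrix tends to the invertible
matrix $\big(\frac1{j!}\int_It^{i+j}dt\big)$, and its right-hand side tends to
$0$. So for large $n$ the polynomial $P_n$ exists, it tends to $0$, and (i),
(ii), and (iii) hold. Proposition \ref{prop_llt} gives $\Prob(b(X)=v)\gg\Delta_N$.

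Let $\mathcal I(X)$ be minus the logarithm of the probability of the outcome $X$.
It is a sum of $O(N)$ independent, uniformly bounded random variables, and its
mean is $\sum_xh(q_x)=(S(f)+o(1))N$. Fix $\zeta>0$. By Hoeffding's inequality,
the event $\mathcal I(X)<(S(f)-\zeta)N$ has probability exponentially small in
$N$. Hence the outcomes with $b(X)=v$ and individual probability at most
$e^{-(S(f)-\zeta)N}$ have total probability $\gg\Delta_N$. There are thus
$\gg\Delta_Ne^{(S(f)-\zeta)N}$ of them.
\end{proof}

\section{Proof of the main theorems}
\subsection{Proof of Theorem A}
It remains to prepare the upper bound for permutations of odd order. A few long
rows can make the high moments of a partition very large at a subexponential
cost. We must rule out that this produces additional zeros.

\begin{lem}\label{lem_tight}
Suppose that all $k_i$ are odd, and let $\lambda=\lambda^{(n)}\vdash n$ satisfy
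$\chi^\lambda(\sigma)=0$ for infinitely many $n$. Then there is a
$k\in\{k_1,\ldots,k_r\}$ such that, along a subsequence,
\[ \mu_k(f_\lambda)=O(1)\qquad\text{and}\qquad R_{k+1}(f_\lambda)\to0. \]
\end{lem}
\begin{proof}
All moments in this proof are those of $f_\lambda$. Let
$U:=\sup\{|t|:\wt f_\lambda(t)\neq0\}$. From $\mu_1=1$ we get $U\geq1$ and
$\mu_j\leq U^{j-1}$ for $j\geq1$. If $|B|\geq2$, then $\kappa_B$ has weight at
most $s_B$, and so
\[ \kappa_B(\lambda)\ll N^{s_B}U^{s_B-2}. \]
Set $D_i:=N^{k_i+1}\mu_{k_i}$. We have $|\wt f_\lambda|=1$ on an interval of length
$1/N$ that ends at $U$ or at $-U$. Together with $\mu_{k_i}\gg1$, this gives
\[ D_i\gg N^{k_i}\max\left(U^{k_i},N\right)\geq N^{k_i}U^{k_i-2}N^{2/k_i}. \]
We use the last bound for one $i\in B$, and $D_i\gg(NU)^{k_i}$ for the others.
It follows that
\[ \kappa_B(\lambda)\ll N^{-2/s}\prod_{i\in B}D_i\qquad(|B|\geq2). \]
On the other hand, Lemma \ref{lem_known} a) and \eqref{eqn_holder} show that
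\begin{equation}\label{eqn_single}
\frac{\Ch_{k_i}(\lambda)}{D_i}=1+O\Big(\mu_{k_i}^{-\frac1{k_i-1}}\Big)=O(1).
\end{equation}

Now divide \eqref{eqn_cumulants} by $D_1\cdots D_r$. As $\Ch_\sigma(\lambda)=0$,
the product of the $r$ quotients in \eqref{eqn_single} tends to $0$. So one of
them tends to $0$ along a subsequence. Let $k$ be the corresponding cycle length.
Then \eqref{eqn_single} forces $\mu_k=O(1)$, and therefore
\[ R_{k+1}(f_\lambda)=N^{-k-1}\Ch_k(\lambda)+O(1/N)\to0. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem A]
The assertions about $\theta_k$ are Proposition \ref{prop_theta}.

For the lower bound, let $k\in\{k_1,\ldots,k_r\}$ and $0<S_0<2c\theta_k$. The open
set of Lemma \ref{lem_regular} meets the dense set of Proposition
\ref{prop_points}. We obtain a regular normalized profile $f$ with $S(f)>S_0$,
and integer solutions $b^{(n)}$ of $\Ch_\sigma=0$ to which Proposition
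\ref{prop_count} applies. Each partition counted there is a partition of $n$ with
$\chi^\lambda(\sigma)=0$. Hence $Z_n(\sigma)\geq e^{S_0N}$ for large $n$, and so
$Z_n(\sigma)\geq p(n)^{\theta(\sigma)+o(1)}$.

If some $k_i$ is even, then the matching upper bound is $Z_n(\sigma)\leq p(n)$.
Suppose therefore that all $k_i$ are odd. Let $\ell:=\lceil\sqrt N\rceil$, and cut
$\Z$ into the blocks $(i\ell,(i+1)\ell]$ with $i\in\Z$. The \emph{type} of
$\lambda\vdash n$ is the sequence $(n_i)$, where $n_i$ is the number of elements
of its Maya set in the $i$-th block.

There are only $e^{o(N)}$ types. Indeed, we have
$\sum_x|\varepsilon_\lambda(x)|\,|x-\frac12|=n$. So $\varepsilon_\lambda(x)\neq0$
for only $O(N^{3/4})$ integers with $|x|>N^{5/4}$, and these satisfy $|x|\leq n$.
The range $|x|\leq N^{5/4}$ meets $O(N^{3/4})$ blocks, and each $n_i$ takes at
most $\ell+1$ values.

Let $\bar f_\lambda$ be the profile that equals $n_i/\ell$ on
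$(i\ell/N,(i+1)\ell/N]$. The number of partitions with the same type as $\lambda$
is at most
\[ \prod_i\binom\ell{n_i}\leq e^{NS(\bar f_\lambda)}. \]
Hence for each large $n$ there is a partition $\lambda=\lambda^{(n)}$ with
$\chi^\lambda(\sigma)=0$ and
\[ N^{-1}\log Z_n(\sigma)\leq S(\bar f_\lambda)+o(1). \]

We pass to a subsequence along which the left-hand side tends to its upper limit,
the conclusion of Lemma \ref{lem_tight} holds for some $k$, and $f_\lambda$
converges weak-$*$ to a profile $f$. The profile $\bar f_\lambda$ is obtained by
averaging $f_\lambda$ over intervals of length $o(1)$, none of which has $0$ in
its interior. So it has the same limit, and $\mu_k(\bar f_\lambda)=O(1)$. We apply
Lemma \ref{lem_compact} a) to $\bar f_\lambda$ and Lemma \ref{lem_compact} b) to
$f_\lambda$. This gives
\[ \limsup_{n\to\infty}N^{-1}\log Z_n(\sigma)\leq S(f)\leq2c\theta_k\leq2c\theta(\sigma). \qedhere\]
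\end{proof}

\subsection{Proof of Theorem B}
We apply Proposition \ref{prop_llt} with $f=\Omega$ and
$q_x:=\Omega\big((x-\frac12)/N\big)$. The probability of a Maya set $X$ is then
proportional to $e^{-cM_1(X)/N}$. Conditioned on the event
\[ \mathcal P_n:=\{b_0(X)=0,\ b_1(X)=n\}, \]
the set $X$ is therefore a uniformly distributed partition of $n$. Comparing sums
with integrals, we find
\begin{equation}\label{eqn_fluct}
m_j(f_X)=m_j(\Omega)+N^{-\frac12}Y_j+O(1/N).
\end{equation}
In particular, $\mathcal P_n$ prescribes values of $Y_0$ and $Y_1$ that are
$O(N^{-1/2})$. Let $G_{01}$ be the marginal density of the first two coordinates
under $G$. Proposition \ref{prop_llt}, with $1$ in place of $K$, gives
\begin{equation}\label{eqn_condition}
\Prob(\mathcal P_n)\sim N^{-2}\,G_{01}(0,0).
\end{equation}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop_linear} we have
\begin{equation}\label{eqn_sum}
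\frac{Z_n(\sigma)}{p(n)}=\frac1{\Prob(\mathcal P_n)}
\sum\Prob\Big(b(X)=\big(0,n,b_2,\ldots,b_{K-1},-Q/C\big)\Big),
\end{equation}
where the sum runs over the soluble vectors $(n,b_2,\ldots,b_{K-1})$. The
corresponding points $(Y_2,\ldots,Y_{K-1})$ lie in a translate of a lattice of
covolume $\prod_{j=2}^{K-1}j!\,N^{-j-1/2}$, which has a fundamental domain of
diameter $o(1)$. The second part of Proposition \ref{prop_llt} and
\eqref{eqn_condition} therefore give
\[ \frac{Z_n(\sigma)}{p(n)}\ll N^2\Delta_N\prod_{j=2}^{K-1}N^{j+\frac12}
\ll N^{-K-\frac12}=n^{-\frac d2-\frac34}. \]
This is the first assertion.

Now let $\sigma$ be a cycle of even length $k$, so that $K=k$. Write
$L_k(t)=\sum_jl_jt^j$. We have $l_k=1$, and $l_j=0$ for odd $j$ because the even
moments of $\Omega$ vanish. Recall that $R_{k+1}(\Omega)=0$. By Lemma
\ref{lem_known} a) and \eqref{eqn_fluct}, the equation $\Ch_k=0$ reads
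\[ Y_k=-\sum_{j=2}^{k-1}l_jY_j+O\big(N^{-\frac12}\big) \]
on $\mathcal P_n$, as long as $Y_2,\ldots,Y_{k-1}$ are bounded.

The soluble vectors with $b_1=n$ form a union of residue classes modulo
$\mathfrak m$, of density $\delta_k(n)\gg1$. Thus \eqref{eqn_sum} is a Riemann
sum, whose tails are uniformly small by the second part of Proposition
\ref{prop_llt}. The first part gives
\[ \frac{Z_n(\sigma)}{p(n)}\sim\delta_k(n)\,k!\,N^{-k-\frac12}
\int_{\R^{k-2}}\frac{G\big(0,0,y_2,\ldots,y_{k-1},-\sum_{j=2}^{k-1}l_jy_j\big)}{G_{01}(0,0)}
\,dy_2\cdots dy_{k-1}. \]

Let $(\xi_0,\ldots,\xi_k)$ be a Gaussian vector with density $G$. The integral is
the density at $0$ of $\sum_jl_j\xi_j$, conditioned on $\xi_0=\xi_1=0$. We have
$\E\,\xi_i\xi_j=c^{-1}\E\,T^{i+j}$. Since $T$ is symmetric and $L_k$ is even,
$\xi_1$ is independent of the pair $(\xi_0,\sum_jl_j\xi_j)$. The conditional
variance is therefore
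\[ c^{-1}\left(\E\,L_k(T)^2-(\E\,L_k(T))^2\right)=c^{-1}\,\mathrm{Var}\,L_k(T). \]
As $2\pi/c=2\sqrt6$, the integral equals
$\big(2\sqrt6\,\mathrm{Var}\,L_k(T)\big)^{-1/2}$. This proves the second assertion.
\end{proof}

\end{document}
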